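\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\title[The minimax problem for sphere immersions]{Regular homotopy and total curvature:\\ the minimax problem for sphere immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any two immersions of the $2$--sphere into $3$--space we find the least level of total curvature above which they can be joined by a regular homotopy. It is the larger of their total curvatures, unless both are below $8\pi$ and the immersions have opposite signs. In that case the level is $8\pi$, and every regular homotopy exceeds it. The lower bound comes from an inequality of Chern--Lashof type for closed hypersurfaces of any even dimension.
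\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented manifold of even dimension $n\ge2$. By an \emph{immersion} we mean a smooth map $f\colon M\to\R^{n+1}$ of rank $n$, and by a \emph{regular homotopy} a $C^2$--continuous path of immersions. Write $\nu\colon M\to\Sp^n$ for the Gauss map of $f$, $J$ for its Jacobian, and $\omega_n$ for the volume of $\Sp^n$. The \emph{total curvature} of $f$ is
\begin{equation}\label{eq:kappa}
\kappa(f)=\int_M|J|\,d\sigma=\frac12\int_{\Sp^n}\mu(v)\,dv,
\end{equation}
where $\mu(v)$ counts the critical points of the height function $f_v=\la f,v\ra$.

By Smale's theorem \cite{Sm1}, any two immersions $f_0,f_1\colon S^2\to\R^3$ are regularly homotopic. We may therefore define
\[
\hat\kappa(f_0,f_1)=\inf\ \max_{0\le t\le1}\kappa(f_t),
\]
with the infimum over all regular homotopies from $f_0$ to $f_1$. Ekholm \cite[Theorem 1.1]{E2} constructed, for every $\epsilon>0$, an eversion of the round sphere with $\kappa<8\pi+\epsilon$ throughout, and asked for the optimal bound. Here we compute $\hat\kappa$ for all pairs of immersions.

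The answer involves the side which an immersion shows on its convex hull. Let $E_\pm(f)$ be the set of $v\in\Sp^n$ such that $f_v$ attains its maximum at some point where $\nu=\pm v$. These two closed sets cover $\Sp^n$. Put $\kappa_\pm(f)=\vol(E_\pm(f))$. Theorem \ref{thm:ineq} below shows that if $\kappa(f)<2\omega_n$, then exactly one of $\kappa_+(f)$, $\kappa_-(f)$ is at least $\omega_n/2$. We call its subscript the \emph{sign} of $f$. A round sphere is positive if its normal points outward, and negative otherwise.

\begin{thm}\label{thm:main}
Let $f_0,f_1\colon S^2\to\R^3$ be immersions.
\begin{itemize}
\item[{\rm(a)}] If both have total curvature less than $8\pi$ and their signs are opposite, then $\hat\kappa(f_0,f_1)=8\pi$, and every regular homotopy from $f_0$ to $f_1$ has an instant with $\kappa>8\pi$. This applies in particular to every sphere eversion.
\item[{\rm(b)}] In all other cases $\hat\kappa(f_0,f_1)=\max\{\kappa(f_0),\kappa(f_1)\}$.
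\end{itemize}
Thus the space of sphere immersions with $\kappa<c$ has exactly two path components for $4\pi<c\le8\pi$, and is path connected for every $c>8\pi$.
\end{thm}

Theorem \ref{thm:main} is proved in Section \ref{ssec:pfmain}. It is the counterpart for surfaces of Ekholm's theorem on curves in the round sphere \cite[Theorem 1.1(b)]{E1}. For the analogous problems for the Willmore energy see Rivi\`ere \cite{Ri} and M\"ader-Baumdicker and Seidel \cite{MS}.

The lower bound rests on the following refinement of the Chern--Lashof inequality $\kappa\ge\omega_n$ \cite{CL}. It requires neither genericity nor any assumption on the topology of $M$.

\begin{thm}\label{thm:ineq}
Every immersion $f\colon M\to\R^{n+1}$, $n$ even, satisfies
\[
\kappa(f)\ge\omega_n+2\min\{\kappa_+(f),\,\kappa_-(f),\,\omega_n/2\}.
\]
\end{thm}

Theorem \ref{thm:ineq} is proved in Section \ref{ssec:pfineq}. Ekholm's eversions show that for $n=2$ the factor $2$ cannot be increased. We also obtain that every eversion of $S^6$ in $\R^7$ has an instant with $\kappa>2\omega_6$, see Proposition \ref{prp:strict}.

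The upper bounds rest on the next result. It says that, in any genus, an arbitrarily small increase of $\kappa$ suffices to escape from a local minimum and descend to the bottom level.

\begin{thm}\label{thm:descent}
Let $f_0\colon M\to\R^3$ be an immersion of a closed connected oriented surface and let $\epsilon>0$. There is a regular homotopy $f_t$, $0\le t\le1$, with
\[
\kappa(f_t)<\kappa(f_0)+\epsilon\ \text{ for all }t,\qquad \kappa(f_1)<2\pi(4-\chi(M))+\epsilon.
\]
If $M=S^2$, then $f_1$ can be taken to be a diffeomorphism onto the unit sphere.
\end{thm}

Theorem \ref{thm:descent} is proved in Section \ref{ssec:pfdescent}. Its point is the bound along the homotopy; for immersions of least total curvature in a regular homotopy class see Pinkall \cite{Pi}.

Besides \cite{E2}, the closest earlier work is a preprint of Borb\'ely \cite{Bo}. It states that every eversion of $S^2$ reaches total curvature at least $8\pi$, and derives this from the assertion that $\kappa\ge8\pi$ for spheres in general position with $\kappa_+=\kappa_-=2\pi$. The quantities $\kappa_\pm$, and the idea of stopping an eversion when they balance, are his. However, the argument given there for this assertion would also prove a stronger inequality which is false, see Remark \ref{rmk:Bo}. Theorem \ref{thm:ineq} contains the assertion as a special case and is proved by another method. The strict inequality in Theorem \ref{thm:main}(a), Theorem \ref{thm:main}(b) and Theorem \ref{thm:descent} are not considered in \cite{Bo}.

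Our method for the lower bound is to reduce to planar projections by a maximum principle on the space of covariance matrices. This reduction is in the spirit of the localization methods of Lov\'asz and Simonovits \cite{LS} and Eldan \cite{El}. Section \ref{sec:hom} extends three devices from \cite{E2}: stretching, the $h$--principle for level curves, and contact deformations of the Gauss map.

We do not know whether $2\omega_6$ is optimal for $S^6$, and we do not determine $\hat\kappa$ for surfaces of positive genus.

\section{Gaussian averages and localization}\label{sec:loc}

In this section we show that certain inequalities between spherical averages need only be checked on great circles.

\subsection{A maximum principle}

Call a function $F$ on $\R^{n+1}-\{0\}$ \emph{projective} if $F(sx)=F(x)$ for all $s\ne0$. For a positive semidefinite matrix $C\ne0$, let $u_F(C)$ be the expectation of $F$ at a centered Gaussian vector with covariance $C$. Then $u_F(sC)=u_F(C)$ for $s>0$, and $u_F(I)$ is the mean of $F$ over $\Sp^n$. In ranks one and two,
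\begin{equation}\label{eq:rank2}
u_F(aa^T)=F(a),\qquad u_F(aa^T+bb^T)=\frac1\pi\int_0^\pi F(a\cos\theta+b\sin\theta)\,d\theta .
\end{equation}
Let $\Cv$ be the compact convex set of positive semidefinite matrices of trace one. If $F$ is continuous, then $u_F$ is continuous on $\Cv$ by dominated convergence. Put
\[
H_{ij}(x)=\frac{x_ix_j}{|x|^2},\qquad q=\sum_{i,j}u_{H_{ij}}^2 .
\]
Note that $0\le q\le1$.

\begin{lma}\label{lma:max}
Let $F,G$ be continuous projective functions, let $\psi\colon\R\to\R$ be smooth, and let $\delta>0$.
\begin{itemize}
\item[{\rm(a)}] Every local minimum of $u_F-\delta q$ on $\Cv$ has rank one.
\item[{\rm(b)}] Every local minimum of $u_F+\psi(u_G)-\delta q$ on $\Cv$ has rank at most two.
\end{itemize}
\end{lma}

\begin{proof}
Let $C$ be a local minimum, of rank $r\ge2$. We restrict attention to covariances with the same range $V$ as $C$, and choose linear coordinates on $V$ in which $C$ is the $r\times r$ identity matrix $I$. By homogeneity, $I$ is a local minimum on the open cone of positive definite $r\times r$ matrices, where all our functions are smooth. All derivatives below are taken at $I$.

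Let $Y=\diag(y_1,\dots,y_r)\ne0$ have trace zero. Let $S_{ij}$ be the matrix with entries $\frac12$ in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. Define
\begin{align*}
Lu&=D^2u(Y,Y)+\sum_{i<j}(y_i-y_j)^2D^2u(S_{ij},S_{ij})+Du(Y^2),\\
Q(u)&=Du(Y)^2+\sum_{i<j}(y_i-y_j)^2Du(S_{ij})^2 .
\end{align*}
Then $Lu\ge0$ if $u$ has a local minimum at $I$, and $L(\psi(u))=\psi'(u)Lu+\psi''(u)Q(u)$.

We claim that $Lu=0$ for $u=u_H$, with $H$ any continuous projective function. The derivative of the Gaussian density $\rho$ with respect to its covariance, in direction $A$, is $\frac12\sum A_{ij}\partial_i\partial_j\rho$. Hence $D^2u(A,B)=\sum T_{ijkl}A_{ij}B_{kl}$, where $T$ is symmetric in all four indices. In particular $D^2u(S_{ij},S_{ij})=T_{iijj}$. Homogeneity gives $D^2u(A,I)=-Du(A)$. Thus
\[
\sum_{i<j}(y_i-y_j)^2T_{iijj}=D^2u(Y^2,I)-D^2u(Y,Y)=-Du(Y^2)-D^2u(Y,Y),
\]
which is the claim.

It follows that $Lq=2\sum Q(u_{H_{ij}})$. This is positive. Indeed, let $Y(x)=\sum y_ix_i^2$ in the coordinates on $V$, and let $H(x)=Y(x)/|x|^2$, where $|\cdot|$ is still the original norm. On $V$ the function $H$ is a linear combination of the $H_{ij}$, and since $Y$ has trace zero,
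\[
Du_H(Y)=\frac12\int_V H(x)Y(x)\rho(x)\,dx>0.
\]
So $L(u_F-\delta q)<0$, and (a) follows.

For (b), suppose $r\ge3$. After an orthogonal change of the coordinates, the symmetric matrix which represents $Du_G$ is diagonal, that is, $Du_G(S_{ij})=0$ for $i<j$. Since $r\ge3$, there is a diagonal $Y\ne0$ of trace zero with $Du_G(Y)=0$. For this choice $Q(u_G)=0$, so $L(u_F+\psi(u_G)-\delta q)=-\delta Lq<0$, a contradiction.
\end{proof}

\subsection{Two consequences}

\begin{prp}\label{prp:loc}
Let $F,G\ge0$ be lower semicontinuous projective functions. If $\max\{u_F,u_G\}\ge1$ at all matrices of rank one or two, then $\max\{u_F(I),u_G(I)\}\ge1$.
\end{prp}

\begin{proof}
For continuous $F$ and $G$, the function $\max\{u_F,u_G\}$ is the uniform limit as $\delta\to0$ of
\[
u_{(F+G)/2}+\sqrt{u_{(F-G)/2}^2+\delta^2}-\delta q .
\]
The matrices of rank at most two form a closed subset of $\Cv$. By Lemma \ref{lma:max}(b), $\max\{u_F,u_G\}$ therefore attains its minimum on this subset.

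In general, take increasing sequences of continuous projective functions $F_k\to F$ and $G_k\to G$, and put $m=\max\{u_F(I),u_G(I)\}$. The compact sets
\[
\{C\in\Cv:\operatorname{rank}C\le2,\ u_{F_k}(C)\le m,\ u_{G_k}(C)\le m\}
\]
are nonempty and nested. At a common point $\max\{u_F,u_G\}\le m$ by monotone convergence. Hence $m\ge1$.
\end{proof}

\begin{prp}\label{prp:path}
Let $F$ be a continuous projective function with $u_F(I)<c$. There is a path in $\Cv$ from $I/(n+1)$ to a matrix of rank one along which $u_F<c$.
\end{prp}

\begin{proof}
Let $U$ be the path component of $I/(n+1)$ in $\{u_F<c\}\subset\Cv$. It is open in $\Cv$, and $u_F=c$ on $\overline U-U$. For $0<\delta<c-u_F(I)$, the minimum of $u_F-\delta q$ on $\overline U$ is thus attained in $U$. It has rank one by Lemma \ref{lma:max}(a).
\end{proof}

\section{Colored hyperplanes}\label{sec:col}

In this section we color the hyperplanes which meet an immersion and bound from below the number of color changes in a parallel family.

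By Nash's theorem \cite{Na}, we may regard $M$ as a smooth semialgebraic submanifold of some Euclidean space. Restrictions of polynomial maps are then $C^2$--dense among all immersions. Throughout this section $f$ is such a \emph{polynomial immersion}. We use the standard facts that semialgebraic sets have finite cell decompositions, that semialgebraic surjections have semialgebraic sections, and that semialgebraic functions of one variable are piecewise $C^1$, see \cite{vdD}. In particular, the number of critical values of $f_v$ is finite and bounded in $v$.

We call $v$ \emph{regular} if $f_v$ is a Morse function. The regular directions form an open set of full measure.

\subsection{The coloring}

Let $v\in\Sp^n$, and let $t$ not be a critical value of $f_v$. Then $\nu\ne\pm v$ on $\{f_v=t\}$, so the Brouwer degrees in
\[
R(v,t)=\deg\bigl(\nu,\{f_v>t\},v\bigr)-\deg\bigl(\nu,\{f_v>t\},-v\bigr)
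\]
are defined, and $R$ is locally constant. The degrees of $\nu$ on $\{f_v>t\}$ and on $\{f_v<t\}$, at either of the points $\pm v$, add up to the degree of $\nu$. Hence $R(-v,-t)=R(v,t)$, so $R$ is a function of the unoriented hyperplane $\{\la x,v\ra=t\}$. For regular $v$,
\begin{equation}\label{eq:R}
R(v,t)=\sum_{\nu(p)=\pm v,\ f_v(p)>t}\la\nu(p),v\ra\operatorname{sgn}J(p).
\end{equation}
Since $n$ is even, $J>0$ at a nondegenerate local extremum of $f_v$.

Fix $\ell\in\{\frac12,-\frac12\}$. Color a hyperplane black if $R>\ell$ and white if $R<\ell$. For $v\ne0$, the critical values divide $[\min f_v,\max f_v]$ into finitely many intervals, each with a color. Reading these from the top, we get a nonempty word, and the word of $-v$ is its reverse. Let
\begin{itemize}
\item $B(v)$ and $W(v)$ be the numbers of maximal black and maximal white runs,
\item $k(v)$ be the number of color changes,
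\item $e(v)\in\{0,1,2\}$ be the number of black ends of the word.
\end{itemize}
These are bounded projective functions, and $2B=k+e$, $2W=k+2-e$. Therefore, at any covariance matrix,
\begin{equation}\label{eq:equiv}
\max\{u_B,u_W\}\ge1\quad\Longleftrightarrow\quad u_k\ge\min\{u_e,2-u_e\}.
\end{equation}
Since $R$ is locally constant, the word of $v$ is a subsequence of the word of any direction close to $v$. So $B$ and $W$ are lower semicontinuous.

\subsection{Circles around a convex set}

For a finite union of arcs $X\subset\R/2\pi\Z$ of length $|X|$, put $\|X\|=\min\{|X|,2\pi-|X|\}$. This number depends only on the set of points where $X$ and its complement alternate. It is subadditive under symmetric difference.

Let $K\subset\R^2$ be a compact convex set with interior points. Put $\xi_\theta=(\cos\theta,\sin\theta)$ and $h(\theta)=\max_{x\in K}\la x,\xi_\theta\ra$. For a disk $D$ with center $o$ and radius $r$ which contains $K$ in its interior, define $\alpha_D(\theta)\in(0,\pi)$ by
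\[
r\cos\alpha_D(\theta)=h(\theta)-\la o,\xi_\theta\ra .
\]
The support line of $K$ with outer normal $\xi_\theta$ meets $\partial D$ at the points $o+r\xi_{\theta\pm\alpha_D(\theta)}$.

\begin{lma}\label{lma:circle}
Let $\beta_1<\beta_2<\beta_3<\beta_4<\beta_5=\beta_1+2\pi$, and let $X=[\beta_1,\beta_2]\cup[\beta_3,\beta_4]$. Then
\[
\inf_D\sum_{i=1}^4\alpha_D(\beta_i)\le2\pi-\|X\|.
\]
\end{lma}

\begin{proof}
Put $d_i=\beta_{i+1}-\beta_i$. The right hand side is $\max\{d_1+d_3,d_2+d_4\}$.

Suppose first that some $d_i$, say $d_4$, is at least $\pi$. Take $o=-s\xi_{\beta_2}$ and $r=s+s_0$, with $s_0$ large and fixed. As $s\to\infty$ we have $\alpha_D(\beta_i)\to|\beta_i-\beta_2|$. The sum thus tends to $d_1+2d_2+d_3=2\pi-d_4+d_2\le d_2+d_4$.

Suppose now that all $d_i<\pi$. For $\delta>0$ the inequalities $\la x,\xi_{\beta_i}\ra\le h(\beta_i)+\delta$ define a convex quadrilateral. It circumscribes the $\delta$--neighborhood of $K$, whose boundary is $C^1$, so all four sides have positive length. Choose two opposite vertices whose interior angles sum to at least $\pi$. The circle through one of them and the two remaining vertices bounds a disk $D$ which contains the quadrilateral. In particular, some pair of opposite vertices lies on $\partial D$.

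Define $\alpha_i\in(0,\pi)$ as $\alpha_D(\beta_i)$ was defined, with $h(\beta_i)+\delta$ in place of $h(\beta_i)$. If the vertex between sides $i$ and $i+1$ lies on $\partial D$, it equals both $o+r\xi_{\beta_i+\alpha_i}$ and $o+r\xi_{\beta_{i+1}-\alpha_{i+1}}$, so $\alpha_i+\alpha_{i+1}=d_i$. Hence $\sum\alpha_i$ equals $d_1+d_3$ or $d_2+d_4$. Finally, $\cos\alpha_i-\cos\alpha_D(\beta_i)=\delta/r\le2\delta/\operatorname{diam}K$. The lemma follows on letting $\delta\to0$.
\end{proof}

\subsection{Counting color changes}

\begin{lma}\label{lma:planar}
The inequalities in \eqref{eq:equiv} hold at every matrix of rank two.
\end{lma}

\begin{proof}
Write the matrix as $aa^T+bb^T$ and put $v(\theta)=a\cos\theta+b\sin\theta$. Let $K$ be the convex hull of the image of $P=(f_a,f_b)\colon M\to\R^2$. Then $f_{v(\theta)}=\la P,\xi_\theta\ra$ has range $[-h(\theta+\pi),h(\theta)]$. Let $X\subset\R/2\pi\Z$ be the set of $\theta$ for which the word of $v(\theta)$ begins with black. By \eqref{eq:rank2}, we must show that
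\begin{equation}\label{eq:planar}
\int_0^\pi k(v(\theta))\,d\theta\ge\|X\|.
\end{equation}

Remove finitely many exceptional values of $\theta$ modulo $\pi$. Over each remaining interval the critical values of $f_{v(\theta)}$ form finitely many disjoint $C^1$ graphs $t=t(\theta)$, and each of them is realized by a $C^1$ path $p(\theta)$ of critical points. With $x(\theta)=P(p(\theta))\in K$ we have
\begin{equation}\label{eq:env}
t(\theta)=\la x(\theta),\xi_\theta\ra,\qquad t'(\theta)=\la x(\theta),\xi_\theta'\ra .
\end{equation}
So the graphs extend continuously to the closed intervals. The word is constant on each open interval.

If $k\ge1$ on all these intervals, then \eqref{eq:planar} holds since $\|X\|\le\pi$. Otherwise we shift $\theta$ so that $0$ is not exceptional and $k(v(0))=0$. Consider the region
\[
0\le\theta\le\pi,\qquad -h(\theta+\pi)\le t\le h(\theta).
\]
Its two vertical sides are monochromatic and have the same color. Label a point $(\theta,t)$ of its top boundary by $\theta$, and a point of its bottom boundary by $\theta+\pi$. Thus a boundary point is labeled by the outer normal of the corresponding support line of $K$.

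Let $\Gamma$ be the finite graph whose edges are the closed arcs $t=t(\theta)$ across which the color changes. Measure the length of an edge by the length of its projection to the $\theta$--axis. The total length of $\Gamma$ is the left hand side of \eqref{eq:planar}.

Following the colors around a vertex, we see that every interior vertex has even degree. In the same way, a vertex on the top or the bottom has odd degree exactly when its label is a point where $X$ and its complement alternate. The top carries an even number of odd vertices, since its ends have the same color.

Decompose $\Gamma$ into edge-disjoint closed trails and trails which join the odd vertices in pairs. By the last observation, an even number of trails join the top to the bottom. We group these in pairs. By subadditivity of $\|\cdot\|$, it suffices to check the following two statements.
\begin{itemize}
\item[(i)] A trail with both ends on the top, or both on the bottom, has length at least $\|X'\|$, where $X'$ is an arc bounded by the labels of its ends.
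\item[(ii)] Two trails from the bottom to the top have total length at least $\|X'\|$, where $X'$ is a union of two arcs bounded by the four labels of their ends.
\end{itemize}
Statement (i) is clear. For (ii), let $D$ be a disk with center $o$ and radius $r$ containing $K$ in its interior. Define $w(\theta,t)\in(0,\pi)$ by $r\cos w=t-\la o,\xi_\theta\ra$. Along an edge, \eqref{eq:env} gives
\[
r\cos w=\la x-o,\xi_\theta\ra,\qquad -r\sin w\,\frac{dw}{d\theta}=\la x-o,\xi'_\theta\ra .
\]
Since $|x-o|<r$, it follows that $|dw/d\theta|\le1$. At a top point with label $\beta$ we have $w=\alpha_D(\beta)$, and at a bottom point with label $\beta$ we have $w=\pi-\alpha_D(\beta)$. The two trails therefore have total length at least $2\pi-\sum\alpha_D(\beta_i)$, where $\beta_1,\dots,\beta_4$ are the four labels. Now (ii) follows from Lemma \ref{lma:circle}.
\end{proof}

Let $O_\pm(f)=\Sp^n-E_\mp(f)$. This is the set of $v$ such that $\nu=\pm v$ at \emph{every} maximum point of $f_v$.

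\begin{prp}\label{prp:poly}
Every polynomial immersion satisfies
\begin{equation}\label{eq:weak}
\kappa(f)\ge\omega_n+2\min\{\vol O_+(f),\vol O_-(f)\}.
\end{equation}
\end{prp}

\begin{proof}
The inequality $\max\{u_B,u_W\}\ge1$ holds in rank one because words are nonempty, and in rank two by Lemma \ref{lma:planar}. By Proposition \ref{prp:loc} it holds at $I$.

By \eqref{eq:R}, for either value of $\ell$, the word of a regular $v$ begins with black if $v\in O_+$ and with white if $v\in O_-$. So $u_e(I)\ge2\vol(O_+)/\omega_n$ and $2-u_e(I)\ge2\vol(O_-)/\omega_n$. Writing $k_\ell$ for $k$, we get from \eqref{eq:equiv}
\[
\int_{\Sp^n}k_\ell\,dv\ge2\min\{\vol O_+,\vol O_-\},\qquad \ell=\pm\tfrac12 .
\]
For regular $v$, the jump of $R$ at a critical level is at most the number of critical points on that level in absolute value. Counting also a maximum and a minimum, we find $\mu\ge2+k_{1/2}+k_{-1/2}$. Now apply \eqref{eq:kappa}.
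\end{proof}

\section{Regular homotopies with controlled curvature}\label{sec:hom}

In this section we construct the deformations needed for the upper bounds and for the strict inequality. In Sections \ref{ssec:stretch}--\ref{ssec:lift}, $M$ is a surface.

\subsection{Stretching}\label{ssec:stretch}

Let $D_\lambda=\diag(1,1,\lambda)$. We call the third coordinate of an immersion its \emph{height}. For an invertible matrix $A$ we have $(Af)_v=f_{A^Tv}$, so
\begin{equation}\label{eq:linear}
\kappa(Af)=2\pi\,u_\mu(A^TA).
\end{equation}
Stretching by $D_\lambda$ brings $\kappa$ close to $2\pi$ times the number of critical points of the height, see \cite[Lemma 2.2]{E2}. We need to control $\kappa$ on the way.

\begin{lma}\label{lma:stretch}
Let $\kappa(f)<c$. There is an immersion $g$ whose height is a Morse function with fewer than $c/2\pi$ critical points, such that for all large $\lambda$ there is a regular homotopy from $f$ to $D_\lambda g$ along which $\kappa<c$.
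\end{lma}

\begin{proof}
After a small regular homotopy, $f$ is polynomial. Then $\mu$ is locally constant and bounded on the set of regular directions. Redefine it on the closed null set of the remaining directions to be a constant larger than both this bound and $c/2\pi$. The resulting function is upper semicontinuous, hence a decreasing limit of continuous projective functions. One of these, $F$, satisfies $u_F(I)<c/2\pi$.

Proposition \ref{prp:path} gives a path $C_s$ from $I/3$ to some $vv^T$ with $u_F(C_s)<c/2\pi$. Since $F(v)<c/2\pi$, the direction $v$ is regular and $\mu(v)<c/2\pi$. Rotate $f$ so that $v=e_3$, and call the result $g$.

For all small $\delta>0$ the positive definite matrices $C_s^\delta=(1-\delta)C_s+\delta I/3$ still satisfy $u_F(C^\delta_s)<c/2\pi$. By \eqref{eq:linear}, $\kappa<c$ along the regular homotopy $(C^\delta_s)^{1/2}g$. Up to rescaling, it joins $g$ to $D_\lambda g$ with $\lambda^2=(3-2\delta)/\delta$.
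\end{proof}

A critical point is \emph{cubic} if it has the normal form $x^3\pm y^2+\text{const}$.

\begin{lma}\label{lma:limit}
Let $g_t$, $0\le t\le1$, be a smooth regular homotopy. Suppose that the height of each $g_t$ has only nondegenerate and cubic critical points, at most $N$ in all when cubic points are counted twice. Then
\[
\limsup_{\lambda\to\infty}\ \max_t\kappa(D_\lambda g_t)\le2\pi N.
\]
\end{lma}

\begin{proof}
Under a $C^3$--small perturbation, a cubic point splits into at most two critical points. By compactness, there is a neighborhood $U$ of $\{\pm e_3\}$ on which the function $\mu_t$ of $g_t$ is at most $N$ for all $t$. A change of variables gives
\[
\kappa(D_\lambda g_t)=\frac12\int_{\Sp^2}\mu_t(v)\,\lambda^{-1}|D_\lambda^{-1}v|^{-3}\,dv .
\]
The weight has integral $4\pi$ and tends to zero uniformly outside $U$. The integrals $\int\mu_t\,dv=2\kappa(g_t)$ are bounded, so the lemma follows.
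\end{proof}

\subsection{Canceling critical points}

If the height of an immersion is a Morse function, we give each critical point $p$ the \emph{label} $\la\nu(p),e_3\ra=\pm1$. The Gauss map has degree $\chi(M)/2$. So, among the critical points with either label,
\begin{equation}\label{eq:labels}
\#\{\text{local extrema}\}-\#\{\text{saddles}\}=\chi(M)/2\le1 .
\end{equation}
Call a smooth path $z_t$ of functions \emph{admissible} if it starts at a labeled Morse function and consists of Morse functions, except at finitely many instants where two critical points \emph{with the same label} merge in a cubic point and disappear. Labels are carried along with the critical points. Such a path preserves \eqref{eq:labels}.

\begin{lma}\label{lma:cancel}
From any labeled Morse function which satisfies \eqref{eq:labels} there is an admissible path to a Morse function with exactly two local extrema.
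\end{lma}

\begin{proof}
Suppose that $z$ has at least three local extrema. It suffices to cancel one of them. Two of the extrema have the same label, and by \eqref{eq:labels} some saddle $s$ has that label too. At least one of these two extrema, say $p$, is not the only critical point of its index. Replacing $z$ by $-z$ if necessary, we assume that $p$ is a local minimum.

Choose a descending pseudo-gradient without saddle connections. The local minima and the trajectories which descend from the saddles form a connected graph in $M$. It has at least two vertices, and one edge for each saddle.

Paths of Morse functions allow us to lower the local minima and to put the saddle values in any order, see \cite[Section 4]{Mi} and \cite[Lemma 2]{La}. So we can perform handle slides: if an end of an edge is next to an end of another edge $d$ in the cyclic order at a vertex, we may slide the former along that side of $d$ to the other end of $d$.

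We arrange that exactly one end of the edge $s$ lies at $p$. Choose an edge $d$ which joins $p$ to another vertex. If $d=s$ we are done. Otherwise slide all other ends at $p$ along $d$, so that $p$ becomes a leaf. The rest of the graph is connected and contains $s$. The foot of $d$ can now be moved freely in it. Indeed, it can be slid along any neighboring edge, and it passes a neighboring end at a vertex if we slide that end along $d$ to $p$ and back along the other side of $d$. Bring the foot of $d$ next to an end of $s$, and slide this end to $p$.

Now one trajectory from $s$ ends at $p$ and the other at a different local minimum, whose value we lower below $z(p)$. In this situation Morse's cancellation theorem, in the form given by Laudenbach \cite{La}, provides a path of functions in which $s$ and $p$ merge in a cubic point and disappear, while the other critical points are unchanged.
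\end{proof}

\subsection{Immersions with prescribed height}\label{ssec:lift}

We use the following special case of Gromov's relative $h$--principle for open ample differential relations, see \cite[Section 2.4]{Gr} and \cite[Theorem 18.4.1]{EM}.

\emph{Let $X$ be a nowhere vanishing vector field on a manifold $V$, let $P\colon V\to\R^2$ be smooth, and let $A\subset V$ be closed. If some continuous map $V\to\R^2-\{0\}$ agrees with $XP$ near $A$, then there is a smooth map $P'\colon V\to\R^2$ which agrees with $P$ near $A$ and has $XP'\ne0$ everywhere.}

The relation $XP\ne0$ is ample because it meets each principal subspace $\R^2$ in the empty set, the whole plane, or the complement of a point.

\begin{lma}\label{lma:lift}
Let $g$ be an immersion whose height $z_0$ is a Morse function, and let $z_t$, $0\le t\le1$, be an admissible path which is stationary near its ends. There is a smooth regular homotopy $g_t$ with $g_0=g$ and with heights $z_t$. If $M=S^2$ and $g'$ is an immersion with height $z_1$ which induces the given labels on its critical points, then we can achieve $g_1=g'$.
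\end{lma}

\begin{proof}
Extend the path constantly to $t\in\R$. Let $Z\subset M\times\R$ be the closed set of pairs $(p,t)$ with $p$ a critical point of $z_t$. The labels form a locally constant function on $Z$. Extend it to a continuous function $\eta_t(p)$ on $M\times\R$ which equals $\la\nu,e_3\ra$ near $\{t\le0\}$. If $g'$ is given, with Gauss map $\nu'$, we also let $\eta_t=\la\nu',e_3\ra$ near $\{t\ge1\}$. Then $(dz_t,\eta_t)$ is a nowhere vanishing linear form on $TM\oplus\R$.

Taking the third component defines a principal fibration from the orientation preserving isomorphisms $T_pM\oplus\R\to\R^3$ to the nonzero linear forms. Its group $G$ consists of the matrices with positive determinant and last row $(0,0,1)$, and is homotopy equivalent to a circle. By homotopy lifting there are isomorphisms $\Theta_t\colon TM\oplus\R\to\R^3$ with third component $(dz_t,\eta_t)$ which equal $(dg,\nu)$ near $\{t\le0\}$.

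If $g'$ is given, then $\Theta_1$ and $(dg',\nu')$ differ by a map $S^2\to G$. This map is null-homotopic, so we can arrange that $\Theta_t=(dg',\nu')$ near $\{t\ge1\}$.

Let $a_t\colon TM\to\R^2$ consist of the first two components of $\Theta_t|TM$. Then $a_t$ is invertible at the points of $Z$. Elsewhere $a_t(X)\ne0$, where $X$ is the Hamiltonian vector field of $z_t$ for some area form.

For each $\tau$ choose a map $M\to\R^2$ whose differential equals $a_\tau$ at the finitely many critical points of $z_\tau$. For $\tau$ near $(-\infty,0]$ take the first two coordinates of $g$, and do likewise with $g'$ if it is given. Patch these maps by a fine partition of unity in $t$. We get a smooth family $P_t\colon M\to\R^2$ with $dP_t$ so close to $a_t$ along $Z$ that, near $Z$, all convex combinations of the two are invertible. Using a cut-off function we may thus assume that $a_t=dP_t$ near $Z$, keeping $a_t(X)\ne0$ off $Z$.

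Apply the $h$--principle on $V=(M\times\R)-Z$, relative to a small closed neighborhood of $Z$ and of the prescribed ends. The resulting family $P'_t$ is a local diffeomorphism at the critical points of $z_t$ and satisfies $XP'\ne0$ elsewhere. Since $X$ spans the kernel of $dz_t$ off $Z$, the maps $g_t=(P'_t,z_t)$ are immersions.
\end{proof}

\subsection{Lowering a path}

The next lemma is a one-parameter version of \cite[Proposition 3.3]{E2}.

\begin{lma}\label{lma:lower}
Let $f_t\colon S^n\to\R^{n+1}$, $n$ even, be a regular homotopy with $\kappa(f_t)\le2\omega_n$ for all $t$, and with strict inequality for $t=0,1$. Then $f_0$ and $f_1$ are joined by a $C^1$--continuous path of immersions along which $\kappa<2\omega_n$.
\end{lma}

\begin{proof}
Let $m_t(v)$ be the number of preimages of $v$ under the Gauss map $\nu_t$. It is odd for almost all $v$, since $\nu_t$ has degree one. On the compact set $T\subset(0,1)$ where $\kappa(f_t)=2\omega_n$, the mean of $m_t$ is $2$. So for $t\in T$ the function $m_t$ is not constant almost everywhere, and there is a smooth vector field $X$ on $\Sp^n$ with $\int m_t\dv X\,dv<0$.

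This integral equals $\int(\dv X)\circ\nu_t\,|J_t|\,d\sigma_t$, so it is continuous in $t$. A partition of unity therefore gives a smooth family $X_t$, vanishing for $t=0,1$, with $\int m_t\dv X_t\,dv<0$ for all $t\in T$.

Let $\phi=\phi_t^s$ be the time $s$ flow of $X_t$, and extend it by $\Phi(x)=|x|\phi(x/|x|)$. Put
\[
g(p)=g^s_t(p)=\bigl(D\Phi_{\nu_t(p)}\bigr)^{-T}f_t(p).
\]
For small $s$ this is a $C^1$--continuous path of immersions from $f_0$ to $f_1$. We have $\la\Phi\circ\nu_t,g\ra=\la\nu_t,f_t\ra$ by Euler's identity, and $\la d(\Phi\circ\nu_t),g\ra=\la d\nu_t,f_t\ra$. Differentiating the first equation and subtracting the second gives $\la\Phi\circ\nu_t,dg\ra=0$. So the Gauss map of $g$ is $\phi\circ\nu_t$, and, uniformly in $t$,
\[
\kappa(g^s_t)=\int m_t\operatorname{Jac}(\phi^s_t)\,dv=\kappa(f_t)+s\int m_t\dv X_t\,dv+O(s^2).
\]
For small $s>0$ this is less than $2\omega_n$ for all $t$.
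\end{proof}

\section{Proofs}

In this section we assemble the results above.

\subsection{The inequality}\label{ssec:pfineq}

The condition $v\in E_\pm(f)$ is closed in $(f,v)$ for the $C^1$--topology on immersions. By Fatou's lemma, $\kappa_\pm$ are upper semicontinuous and $\vol O_\pm$ are lower semicontinuous in this topology.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Since $\kappa$ is $C^2$--continuous, \eqref{eq:weak} extends from polynomial immersions to all immersions. It remains to deal with the overlap of $E_+$ and $E_-$.

Let $m=\min\{\kappa_+,\kappa_-,\omega_n/2\}$ and $\epsilon>0$. The sets $E_\pm$ cover $\Sp^n$, so by dividing their intersection suitably we find disjoint compact sets $Y_\pm\subset E_\pm$, each of volume at least $m-\epsilon$. Let $M_\pm\subset M$ be the compact set of all maximum points of the functions $f_v$, $v\in Y_\pm$. No height function is constant, so a point of $M$ maximizes $f_v$ for at most one unit vector $v$. Hence $M_+$ and $M_-$ are disjoint. Choose a smooth function $\psi$ equal to $\pm1$ on $M_\pm$, and put $g^s=f+s\psi\nu$. Then
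\[
g^s_v=f_v+s\psi\la\nu,v\ra .
\]

Let $v\in Y_+$ and $s>0$. At a maximum point of $f_v$ with $\nu=v$, of which there is at least one, $g_v^s=\max f_v+s$. Near the maximum points of $f_v$ with $\nu=-v$, we have $g^s_v<\max f_v$. As $s\to0$, the maximum points of $g^s_v$ therefore accumulate only at maximum points of $f_v$ with $\nu=v$. So $v\in O_+(g^s)$ for all small $s>0$. In the same way, each $v\in Y_-$ lies in $O_-(g^s)$ for all small $s>0$.

Thus $\liminf_{s\to0^+}\vol O_\pm(g^s)\ge m-\epsilon$. Applying \eqref{eq:weak} to $g^s$ and letting $s\to0$ gives $\kappa(f)\ge\omega_n+2(m-\epsilon)$.
\end{proof}

\begin{prp}\label{prp:strict}
Along a $C^1$--continuous path of immersions with $\kappa<2\omega_n$, the sign is constant. If $M=S^n$, $n$ even, then every regular homotopy between two immersions with $\kappa<2\omega_n$ and opposite signs has an instant with $\kappa>2\omega_n$.
\end{prp}

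\begin{proof}
The sets $\{t:\kappa_\pm(f_t)\ge\omega_n/2\}$ are closed and cover $[0,1]$. They are disjoint by Theorem \ref{thm:ineq}, so one of them is empty. The second statement follows from the first and Lemma \ref{lma:lower}.
\end{proof}

\subsection{Descent}\label{ssec:pfdescent}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Put $c=\kappa(f_0)+\epsilon$. Let $g$ be given by Lemma \ref{lma:stretch}, and let $N<c/2\pi$ be the number of critical points of its height. Lemmas \ref{lma:cancel} and \ref{lma:lift} give a regular homotopy $g_t$ of $g$ which satisfies the hypothesis of Lemma \ref{lma:limit} with this $N$. The final height $z_1$ has two local extrema, and hence $4-\chi(M)$ critical points.

For large $\lambda$, Lemma \ref{lma:limit} gives $\kappa(D_\lambda g_t)<c$ for all $t$. Applied to the constant path $g_1$, it gives $\kappa(D_\lambda g_1)<2\pi(4-\chi(M))+\epsilon$. Since $f_0$ is joined to $D_\lambda g$ within $\{\kappa<c\}$, the first statement follows.

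Now let $M=S^2$. Then $z_1$ has exactly two critical points. By the Morse lemma and a gradient flow, there is a diffeomorphism $\phi=(\phi_1,\phi_2,\phi_3)\colon S^2\to\Sp^2$ such that $z_1$ is an affine function of $\phi_3$. By \eqref{eq:labels}, the two critical points have opposite labels. The two ellipsoids $(\pm\phi_1,\phi_2,z_1)$ realize both such labelings, so one of them can serve as $g'$ in Lemma \ref{lma:lift}. Then $D_\lambda g_1$ is an ellipsoid, which affine maps deform to the unit sphere with $\kappa=4\pi<c$ throughout.
\end{proof}

\subsection{The minimax value}\label{ssec:pfmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c>\max\{\kappa(f_0),\kappa(f_1)\}$. By Theorem \ref{thm:descent}, each $f_j$ is joined within $\{\kappa<c\}$ to a parametrization of the unit sphere. The group of orientation preserving diffeomorphisms of $S^2$ is path connected \cite{Sm2}, so two parametrizations of the same sign are joined with $\kappa=4\pi$ throughout.

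If $c>8\pi$, then the two signs are joined within $\{\kappa<c\}$ by Ekholm's eversion \cite[Theorem 1.1]{E2}. Hence
\[
\max\{\kappa(f_0),\kappa(f_1)\}\le\hat\kappa(f_0,f_1)\le\max\{\kappa(f_0),\kappa(f_1),8\pi\}.
\]
This proves (b) when one of the total curvatures is at least $8\pi$. Together with Proposition \ref{prp:strict} it also proves (a).

Finally, let both total curvatures be less than $8\pi$ and let the signs agree. Taking $c\le8\pi$, we see from Proposition \ref{prp:strict} that the two round spheres above have the same sign. So $f_0$ and $f_1$ are joined within $\{\kappa<c\}$, which completes the proof of (b).
\end{proof}

We conclude by explaining why the argument of \cite{Bo} cannot be used for the lower bound.

\begin{rmk}\label{rmk:Bo}
Consider a height function $f_v$ on an immersed $2$--sphere which has exactly two critical points, both nondegenerate. Call it \emph{outward} if $\nu=v$ at its maximum, and \emph{inward} otherwise. By \eqref{eq:labels}, $f_v$ and $f_{-v}$ have the same type. Apart from general position, the proofs of Propositions 2.2 and 2.3 in \cite{Bo} use only the existence of an outward height function. The computation which follows these propositions would then give
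\[
\kappa\ge4\pi+2\kappa_-
\]
for every such immersion.

This inequality is false. Every stage of the eversion in \cite[Theorem 1.1]{E2} has an outward or an inward height function. Both conditions are open, so some stage has one of each kind, and we may perturb this stage into general position. Rotate it so that the third coordinate is inward, and apply $D_\lambda$. Linear maps of positive determinant preserve the existence of an outward height function. But as $\lambda\to\infty$ we have $\kappa\to4\pi$ by Lemma \ref{lma:limit}, and $\kappa_-\to4\pi$ because $E_-$ contains a neighborhood of $\pm e_3$ before stretching.

The gap is in the proof of \cite[Proposition 2.2]{Bo}, where the Gauss map is said to send the boundary of a certain set to the equator. That set is defined by a condition on entire gradient half-trajectories, and its boundary can also contain arcs of trajectories on which the normal is not horizontal.
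\end{rmk}

\end{document}
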